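\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{\mathbf{H}}

\title{Uncertainty principles of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A nonzero linear combination of few characters has large support, and the
  same is conjectured for polynomial phases of bounded degree. We do not settle
  this conjecture. We show that every linearly independent set of phases splits
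  into two parts that satisfy it, and we bound the support for quadratic phases
  under a local sparsity condition. We also prove the Gowers $U^k$ uncertainty
  conjecture for $k=3$, its first open case.
\end{abstract}

\maketitle

\section{Motivation}

Let $p$ be a prime and let $\zeta=e^{2\pi i/p}$. A \emph{phase of degree at most
$d$} is a function $x\mapsto\zeta^{q(x)}$ on $\F_p^n$, where $q$ is a polynomial
over $\F_p$ of degree at most $d$. For a subset $E$ of a finite abelian group
$G$, we call $\mu(E)=|E|/|G|$ the \emph{density} of $E$. The classical
uncertainty principle (cf.\ \cite{DS}) says that a nonzero linear combination
$f$ of $s$ characters satisfies $\mu(\supp f)\ge 1/s$. Its conjectured analogue
for a nonzero combination of $s$ phases of degree at most $d$ is
\begin{equation}\label{eq:conj}
  \mu(\supp f)\ge s^{-C},
\end{equation}
where $C$ depends only on $p$ and $d$.

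This would imply that a \emph{point mass}, that is, the indicator function of a
single point, needs exponentially many phases. For $p=d=2$, that question was
asked by Hatami \cite{OD}. Its counterpart in positive characteristic is the
Constant Degree Hypothesis of Barrington, Straubing and Th\'erien \cite{BST}.
Lovett gave a linear lower bound for $p=d=2$ \cite[Appendix~A]{Wi}, which was
recently improved by Sinha and Lovitz \cite{SL}. We know of no superpolynomial
bound for any $d\ge2$. The exponential bounds on stabilizer rank \cite{LZ} do
not apply, since a point mass is itself a stabilizer state.

We have not been able to prove \eqref{eq:conj}, and we do not improve the
unconditional lower bound for a single point mass. What we prove, in every
degree, is that functions of small support can fill only a small part of the
span. We set
\[
  \kappa=\frac{d(p-1)}{2\log p},
\]
with logarithms in base $2$. Thus $\kappa=d/2$ for $p=2$.

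\begin{theorem}\label{thm:subspace}
  Let $V$ be a complex vector space of dimension $s\ge1$ that is spanned by
  phases of degree at most $d$ on $\F_p^n$, and let $E\subseteq\F_p^n$ be
  nonempty. Then
  \[
    \dim\{f\in V:\supp f\subseteq E\}\cdot\log\frac1{\mu(E)}
    \le\kappa\, s\log s.
  \]
\end{theorem}

\begin{corollary}\label{cor:split}
  Let $S$ be a linearly independent set of $s\ge2$ phases of degree at most $d$
  on $\F_p^n$.
  \begin{enumerate}
  \item The set $S$ is the union of two sets $S_1,S_2$ such that every nonzero
    $f$ in the span of $S_1$ or in the span of $S_2$ satisfies
    $\mu(\supp f)>s^{-1-2\kappa}$.
  \item For every $\varepsilon\in(0,1)$, one can delete at most $\varepsilon s$
    elements of $S$ so that every nonzero $f$ in the span of the others
    satisfies $\mu(\supp f)>s^{-1-\kappa/\varepsilon}$.
  \item If the span of $S$ contains $t\ge1$ point masses, then
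    $t\log(p^n/t)\le\kappa s\log s$. In particular, for fixed $p$ and $d$,
    spanning $n$ point masses requires $\Omega(n^2/\log n)$ phases.
  \end{enumerate}
\end{corollary}

These results are established in Section~\ref{sec:degree} by comparing the
$p$-adic and the complex size of a determinant. The closest argument known to us
is that of Kalra and Sinha \cite{KS}, who use the Barnes--Wall lattice to relate
stabilizer rank and stabilizer fidelity.

For $p=d=2$ we can treat the whole span under a local hypothesis. A polynomial
$q$ of degree at most $2$ on $\F_2^n$ has the polar form
$B_q(x,y)=q(x+y)+q(x)+q(y)+q(0)$. We write $\dist(q,q')$ for the rank of
$B_q+B_{q'}$. This is a pseudometric.

\begin{definition}
  Let $w,r\ge0$ be integers. A family of polynomials of degree at most $2$ on
  $\F_2^n$ is a \emph{$(w,r)$-block with center $q$} if there is a subspace $H$
  of codimension at most $w$ such that, for each member $q'$, the linear map
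  $h\mapsto(B_q+B_{q'})(h,\cdot)$ has rank at most $r$ on $H$.
\end{definition}

\begin{theorem}\label{thm:blocks}
  Let $q_1,\dots,q_s$ be partitioned into $(w,r)$-blocks, and let
  $\rho=2r+2\log(2s)$. Suppose that for each block, at most $w/\rho$ other
  blocks have their center within distance $4w+\rho$ of its center. Then every
  nonzero linear combination $f$ of $(-1)^{q_1},\dots,(-1)^{q_s}$ satisfies
  $\mu(\supp f)\ge 2^{-2w-r}/(2s)$.
\end{theorem}

\begin{corollary}\label{cor:chain}
  Let $\delta\ge1$ be an integer, let $R\ge12\delta$, and let $q_1,\dots,q_s$ be
  polynomials of degree at most $2$ on $\F_2^n$ with
  $\dist(q_i,q_{i+1})\le\delta$ for all $i<s$. Suppose that for every $i$,
  \[
    |\{j:\dist(q_i,q_j)\le R\}|\le\frac{R^2}{576\,\delta\log(2s)}.
  \]
  Then every nonzero linear combination $f$ of the phases $(-1)^{q_i}$ satisfies
  $\mu(\supp f)\ge2^{-R/3}/(2s)$. In particular, if $R\le n$ and $f$ is a point
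  mass, then $s\ge2^{2n/3-1}$.
\end{corollary}

The hypothesis concerns a single radius $R$, and the coefficients of $f$ are
arbitrary. The proofs occupy Section~\ref{sec:quadratic}.

A second way of raising the order of the uncertainty principle keeps the
characters and measures the support by a Gowers norm. For $E\subseteq G$, let
$C_k(E)$ be the number of tuples $(x,h_1,\dots,h_k)\in G^{k+1}$ such that
$x+\sum_{i\in I}h_i\in E$ for all $I\subseteq\{1,\dots,k\}$. Then
$\|1_E\|_{U^k}^{2^k}=C_k(E)/|G|^{k+1}$. The \emph{Gowers $U^k$ uncertainty
conjecture} asserts that every nonzero $f\colon G\to\C$ satisfies
\[
  |\supp\widehat f|\cdot\|1_{\supp f}\|_{U^k}^{2^k/(k+1)}\ge1.
\]
By Fourier inversion, the roles of $f$ and $\widehat f$ may be interchanged. The
case $k=1$ is the classical principle, and the case $k=2$ is proved in
\cite{AI}. Vranesko disproved the statement for $k\ge6$ and left
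$k\in\{3,4,5\}$ open \cite[Conjecture~4.1]{Vr}. We settle $k=3$, including the
case of equality.

\begin{theorem}\label{thm:gowers}
  Let $G$ be a finite abelian group, and let $f\colon G\to\C$ be nonzero. Then
  \[
    C_3(\supp f)\ge\bigl(|G|/|\supp\widehat f|\bigr)^4.
  \]
  Equality holds if and only if $f$ is a multiple of a character times the
  indicator function of a coset of a subgroup.
\end{theorem}

Section~\ref{sec:cubes} contains the proof. It rests on an entropy version of
the inequality $C_3(E)\ge C_2(E)^4/|E|^8$, for which see \cite{Sh}. Our argument
does not decide the cases $k=4$ and $k=5$.

\section{Notation and general bounds}

Throughout, $d\ge1$. For a function $g$ from a finite abelian group $G$ to an
abelian group and for $h\in G$, we set $\Delta_hg(x)=g(x+h)-g(x)$. We collect
three estimates. The first is the usual bound on the weight of a polynomial map.

\begin{lemma}\label{lem:weight}
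  Let $k\ge0$, and let $g\ne0$ satisfy
  $\Delta_{h_1}\cdots\Delta_{h_{k+1}}g=0$ for all $h_1,\dots,h_{k+1}\in G$. Then
  $\mu(\supp g)\ge2^{-k}$.
\end{lemma}

\begin{proof}
  We use induction on $k$. If $g$ is constant, which is always so for $k=0$, its
  support is $G$. Otherwise $\Delta_hg\ne0$ for some $h$, and
  \[
    2^{-(k-1)}\le\mu(\supp\Delta_hg)\le2\mu(\supp g).\qedhere
  \]
\end{proof}

The element $\pi=1-\zeta$ generates a prime ideal of $\Z[\zeta]$ of norm $p$. Let
$D$ be the localization of $\Z[\zeta]$ at this ideal. It is a discrete valuation
ring, and we normalize its valuation $v$ by $v(\pi)=1$. The divisibility used in
the next proof is of the kind found by Ax \cite{Ax}.

\begin{lemma}\label{lem:divisible}
  Let $f\ne0$ be a linear combination, with coefficients in $D$, of phases of
  degree at most $d$ on $\F_p^n$. Then for all $x\in\F_p^n$,
  \[
    v(f(x))\ge\frac1d\log\frac1{\mu(\supp f)}.
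  \]
\end{lemma}

\begin{proof}
  Let $q$ have degree at most $d$, and let $x,h_1,\dots,h_k\in\F_p^n$. There are
  $a_I\in\F_p$, indexed by the subsets $I$ of $\{1,\dots,k\}$ with $|I|\le d$,
  such that for $\omega\in\{0,1\}^k$ we have
  $q(x+\sum_i\omega_ih_i)=\sum_Ia_I\prod_{i\in I}\omega_i$. Hence
  \[
    \zeta^{q(x+\sum_i\omega_ih_i)}
    =\prod_{|I|\le d}\Bigl(1+(\zeta^{a_I}-1)\prod_{i\in I}\omega_i\Bigr).
  \]
  We expand the product and reduce it by $\omega_i^2=\omega_i$. The coefficient
  of $\omega_1\cdots\omega_k$ is then
  $(\Delta_{h_1}\cdots\Delta_{h_k}\zeta^q)(x)$. Every contribution to this
  coefficient comes from a family of sets $I$ covering $\{1,\dots,k\}$. It thus
  has at least $k/d$ factors $\zeta^{a_I}-1$, each of which is divisible by
  $\pi$. By linearity, all values of $\Delta_{h_1}\cdots\Delta_{h_k}f$ have
  valuation at least $\lceil k/d\rceil$.

  Let $b$ be the least valuation of a value of $f$, and let $g$ be the reduction
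  of $f$ modulo $\pi^{b+1}$. Then $g\ne0$, and all differences of $g$ of order
  $db+1$ vanish. Lemma~\ref{lem:weight} gives
  $\mu(\supp f)\ge\mu(\supp g)\ge2^{-db}$.
\end{proof}

The third estimate comes from squaring a sum of projections, a standard way of
proving spectral gaps for spin chains \cite{Kn,FNW}.

\begin{lemma}\label{lem:gap}
  Let $P_1,\dots,P_t$ be orthogonal projections of a finite-dimensional Hilbert
  space. Suppose that for all $i\ne j$, either $P_iP_j=P_jP_i$ or
  $\|P_iP_j\|\le1/(2t)$. Then every $f$ in the sum of their ranges can be
  written as $f=f_1+\dots+f_t$, with $f_i$ in the range of $P_i$ and
  $\sum_i\|f_i\|^2\le2\|f\|^2$.
\end{lemma}

\begin{proof}
  The kernel of $A=\sum_iP_i$ is the intersection of the kernels of the $P_i$,
  so the range of $A$ is the sum of their ranges. We choose $g$ with $Ag=f$ and
  set $f_i=P_ig$. If $P_i$ and $P_j$ commute, their product is an orthogonal
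  projection, and $\langle f_i,f_j\rangle\ge0$. Otherwise
  $|\langle f_i,f_j\rangle|\le\|f_i\|\|f_j\|/(2t)$. Therefore
  \[
    \|f\|^2\ge\sum_i\|f_i\|^2-\frac1{2t}\Bigl(\sum_i\|f_i\|\Bigr)^2
    \ge\frac12\sum_i\|f_i\|^2.\qedhere
  \]
\end{proof}

\section{Phases of arbitrary degree}\label{sec:degree}

By Lemma~\ref{lem:divisible}, small support forces divisibility by a high power
of $\pi$. A determinant limits the total amount of such divisibility.

\begin{lemma}\label{lem:det}
  Let $M$ be an invertible $s\times s$ matrix whose entries are powers of
  $\zeta$. Then $v(\det M)\le(\kappa/d)\,s\log s$.
\end{lemma}

\begin{proof}
  The norm of $\det M$ from $\Q(\zeta)$ to $\Q$ is a nonzero integer divisible
  by $p^{v(\det M)}$. By Hadamard's inequality, each of the $p-1$ conjugates of
  $\det M$ has absolute value at most $s^{s/2}$. Hence
  $p^{v(\det M)}\le s^{(p-1)s/2}$.
\end{proof}

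\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
  Let $\psi_1,\dots,\psi_s$ be a basis of $V$ consisting of phases of degree at
  most $d$. Choose points $x_1,\dots,x_s$ such that $M=(\psi_i(x_l))_{i,l}$ is
  invertible. Let $t$ be the dimension in the statement, and let
  \[
    L=\Bigl\{c\in D^s:\sum_ic_i\psi_i(x)=0\text{ for all }x\notin E\Bigr\}.
  \]
  The equations defining $L$ have coefficients in $\Q(\zeta)$, and their complex
  solution space has dimension $t$. Hence $L$ has rank $t$. The quotient $D^s/L$
  is torsion-free and therefore free. So there is a matrix $(c_{ji})$,
  invertible over $D$, whose first $t$ rows lie in $L$.

  We set $f_j=\sum_ic_{ji}\psi_i$. All these functions take their values in $D$.
  For $j\le t$, the function $f_j$ is nonzero and supported in $E$, so by
  Lemma~\ref{lem:divisible} its values have valuation at least
  $d^{-1}\log(1/\mu(E))$. Since $\det(c_{ji})$ is a unit of $D$, we obtain
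  \[
    v(\det M)=v\bigl(\det(f_j(x_l))_{j,l}\bigr)
    \ge\frac td\log\frac1{\mu(E)}.
  \]
  The theorem now follows from Lemma~\ref{lem:det}.
\end{proof}

For the corollary we use the Rado--Horn theorem \cite{Ho,Ra}: a finite family of
vectors can be partitioned into two linearly independent families if every
subfamily $T$ spans a space of dimension at least $|T|/2$.

\begin{proof}[Proof of Corollary~\ref{cor:split}]
  Let $V$ be the span of $S$, and let $\varepsilon\in(0,1)$. Let $W$ be the
  subspace spanned by all $f\in V$ with
  $\mu(\supp f)\le s^{-1-\kappa/\varepsilon}$. It has a basis consisting of at
  most $s$ such functions. Hence all its elements are supported in one set of
  density at most $s^{-\kappa/\varepsilon}$. For nonempty $T\subseteq S$,
  Theorem~\ref{thm:subspace} applied to the span $V_T$ of $T$ yields
  \[
    \dim(W\cap V_T)\le\frac{\kappa|T|\log|T|}{(\kappa/\varepsilon)\log s}
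    \le\varepsilon|T|.
  \]
  Thus the image of $T$ in $V/W$ spans a space of dimension at least
  $(1-\varepsilon)|T|$.

  If a subset of $S$ is linearly independent modulo $W$, its span meets $W$ only
  in $0$. Every nonzero element of that span then has support of density greater
  than $s^{-1-\kappa/\varepsilon}$. Taking $T=S$ gives (2). Taking
  $\varepsilon=1/2$ and applying the Rado--Horn theorem in $V/W$ gives (1).
  Finally, (3) is Theorem~\ref{thm:subspace} for the set $E$ of the $t$ given
  points.
\end{proof}

The bound on the degree cannot be dropped. Among the sign functions on $\F_2^n$
that take the value $-1$ exactly once, any two have a difference supported on
two points.

\section{Quadratic phases}\label{sec:quadratic}

In this section, functions on $\F_2^n$ carry the norm given by
$\|f\|^2=2^{-n}\sum_x|f(x)|^2$. For $q$ of degree at most $2$ and $h\in\F_2^n$,
we define
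\[
  T^q_hf(x)=(-1)^{q(x)+q(x+h)}f(x+h).
\]
This is translation by $h$, conjugated by multiplication with $(-1)^q$. For a
subspace $H$ and a character $\sigma$ of $H$, the operator
\[
  P(q,H,\sigma)=\frac1{|H|}\sum_{h\in H}\sigma(h)T^q_h
\]
is therefore the orthogonal projection onto the span of the functions
$(-1)^q\chi$, where $\chi$ runs through the characters of $\F_2^n$ that extend
$\sigma$. If $H$ has codimension $k$, there are $2^k$ such functions. They are
orthonormal and of absolute value $1$, so
\begin{equation}\label{eq:sup}
  \max_x|g(x)|\le2^{k/2}\|g\|
  \quad\text{for all $g$ in the range of $P(q,H,\sigma)$}.
\end{equation}
The next lemma is the familiar commutation rule for Pauli operators.

\begin{lemma}\label{lem:pair}
  Let $P=P(q,H,\sigma)$ and $P'=P(q',H',\sigma')$, and let $\ell$ be the rank of
  the restriction $\beta$ of $B_q+B_{q'}$ to $H\times H'$. Then
  $\|PP'\|\le2^{-\ell/2}$. If $\ell=0$, then $P$ and $P'$ commute.
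\end{lemma}

\begin{proof}
  From $q(x)+q(x+h)=B_q(x,h)+q(h)+q(0)$ we obtain
  \[
    T^q_hT^{q'}_{h'}=(-1)^{\beta(h,h')}T^{q'}_{h'}T^q_h
    \qquad(h\in H,\ h'\in H').
  \]
  This gives the second assertion. It also shows that $T^{q'}_{h'}$ maps the
  range of $P$ to the range of $P(q,H,\sigma\cdot(-1)^{\beta(\cdot,h')})$. Hence
  $PT^{q'}_{h'}P=0$ unless $\beta(\cdot,h')=0$, and the latter holds for a
  proportion $2^{-\ell}$ of all $h'\in H'$. Averaging over $h'$, we get
  $\|PP'\|^2=\|PP'P\|\le2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
  For each block $a$, let $q_a$ be its center and $H_a$ a subspace as in the
  definition. For distinct blocks $a,b$, let $\ell_{ab}$ be the rank of
  $B_{q_a}+B_{q_b}$ on $H_a\times H_b$. We call $a$ and $b$ \emph{neighbors} if
  $\dist(q_a,q_b)\le4w+\rho$.

  We first shrink the subspaces until no $\ell_{ab}$ lies strictly between $0$
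  and $\rho$. As long as there are neighbors $a,b$ with $0<\ell_{ab}<\rho$, we
  replace $H_a$ by
  \[
    \{h\in H_a:(B_{q_a}+B_{q_b})(h,h')=0\text{ for all }h'\in H_b\}.
  \]
  This raises the codimension of $H_a$ by less than $\rho$, and from then on
  $\ell_{ab}=0$. Each pair is thus treated at most once, and each subspace is
  replaced at most $w/\rho$ times. At the end, all codimensions are at most
  $2w$. If $a$ and $b$ are not neighbors, we consequently have
  $\ell_{ab}\ge\dist(q_a,q_b)-4w>\rho$.

  Let $q$ be a member of the block $a$. The subspace
  \[
    K=\{h\in H_a:(B_q+B_{q_a})(h,\cdot)=0\}
  \]
  has codimension at most $r$ in $H_a$. For $h\in K$, the function
  $\Delta_h(q+q_a)$ is constant, so $(-1)^q$ is an eigenvector of $T^{q_a}_h$.
  The eigenvalues form a character of $K$, which has at most $2^r$ extensions
  $\sigma$ to $H_a$. The phase $(-1)^q$ lies in the sum of the ranges of the
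  corresponding projections $P(q_a,H_a,\sigma)$.

  Collecting these projections for all $s$ polynomials, we obtain
  $P_1,\dots,P_t$ with $t\le2^rs$, and $f$ lies in the sum of their ranges. Two
  projections that come from the same block commute. By Lemma~\ref{lem:pair},
  two that come from different blocks either commute or satisfy
  \[
    \|P_iP_j\|\le2^{-\rho/2}=\frac1{2^{r+1}s}\le\frac1{2t}.
  \]
  We write $f=\sum_if_i$ as in Lemma~\ref{lem:gap}. By \eqref{eq:sup} and the
  Cauchy--Schwarz inequality,
  \[
    \max_x|f(x)|^2\le2^{2w}\Bigl(\sum_i\|f_i\|\Bigr)^2
    \le2^{2w+1}t\,\|f\|^2.
  \]
  Since $\|f\|^2\le\mu(\supp f)\max_x|f(x)|^2$, the required bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
  Let $m=\lfloor R/(12\delta)\rfloor$, $w=2m\delta$, $r=0$ and $\rho=2\log(2s)$.
  As $R\le24m\delta$, the hypothesis implies that for every $i$,
  \begin{equation}\label{eq:ball}
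    |\{j:\dist(q_i,q_j)\le R\}|\le\frac{m^2\delta}{\log(2s)}=\frac{mw}{\rho}.
  \end{equation}
  If $s<m$, we regard the whole sequence as one segment. Otherwise we cut it
  into segments of at least $m$ and fewer than $2m$ consecutive terms.
  Intersecting the radicals of the forms $B_{q_i}+B_{q_{i+1}}$ along a segment,
  we see that the segment is a $(w,0)$-block with its first term as center.

  If there is only one segment, the condition of Theorem~\ref{thm:blocks} is
  void. Otherwise $q_1,\dots,q_m$ lie within distance $R$ of $q_1$, and so
  \eqref{eq:ball} gives $\rho\le w$. If the center of a segment is within
  distance $4w+\rho$ of $q_i$, then all its terms are within distance $6w\le R$
  of $q_i$. By \eqref{eq:ball}, there are at most $w/\rho$ such segments. Thus
  Theorem~\ref{thm:blocks} applies, and it remains to note that $2w\le R/3$. For
  a point mass, $\mu(\supp f)=2^{-n}$, which gives the last assertion.
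\end{proof}

\section{Cubes in the support}\label{sec:cubes}

Let $N=|G|$, $E=\supp f$ and $M=N/|\supp\widehat f|$, where
$\widehat f(\chi)=\sum_xf(x)\overline{\chi(x)}$. We scale $f$ so that
$\sum_x|f(x)|^2=1$, and we set
\[
  u(x,a,b)=|f(x)f(x+a)f(x+b)f(x+a+b)|,\qquad Z=\sum_{x,a,b\in G}u(x,a,b).
\]
Let $(X,A,B)$ be a random element of $G^3$ with distribution $u/Z$. The function
$u$ is invariant under $(x,a,b)\mapsto(x+a,-a,b)$ and under
$(x,a,b)\mapsto(x,b,a)$. Hence $X$, $X+A$, $X+B$ and $X+A+B$ have the same
distribution, and so do $A$ and $B$. We write $\Ent$ for Shannon entropy.

\begin{lemma}\label{lem:entropy}
  We have
  \begin{enumerate}
  \item $\Ent(X,A,B)\ge\log M+2\Ent(X)$;
  \item $\Ent(A)\le4\Ent(X)-\Ent(X,A,B)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The triangle inequality, the Cauchy--Schwarz inequality and Parseval's
  identity yield
  \begin{multline*}
    Z\ge\sum_{x,a,b}f(x)\overline{f(x+a)}\,\overline{f(x+b)}f(x+a+b)\\
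    =\frac1N\sum_\chi|\widehat f(\chi)|^4
    \ge\frac{\bigl(\sum_\chi|\widehat f(\chi)|^2\bigr)^2}{N|\supp\widehat f|}=M.
  \end{multline*}
  Since the four vertices have the same distribution,
  \[
    \Ent(X,A,B)=\log Z-2\,\mathbb{E}\log|f(X)|^2.
  \]
  As $|f|^2$ is a probability distribution, Gibbs' inequality gives
  $-\mathbb{E}\log|f(X)|^2\ge\Ent(X)$.

  (2) We have
  \begin{align*}
    \Ent(X,A,B)&\le\Ent(A)+\Ent(X\mid A)+\Ent(X+B\mid A)\\
    &=\Ent(X,X+A)+\Ent(X+B,X+A+B)-\Ent(A)\\
    &\le4\Ent(X)-\Ent(A).\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gowers}]
  Let $X'$ be a conditionally independent copy of $X$ given $(A,B)$. Then
  $Y=(X,A,B,X'-X)$ takes its values among the tuples counted by $C_3(E)$. Using
  both parts of Lemma~\ref{lem:entropy}, we obtain
  \begin{align*}
    \log C_3(E)\ge\Ent(Y)&=2\Ent(X,A,B)-\Ent(A,B)\\
    &\ge2\Ent(X,A,B)-2\Ent(A)\\
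    &\ge4\Ent(X,A,B)-8\Ent(X)\ge4\log M.
  \end{align*}
  This proves the inequality.

  Now assume that $C_3(E)=M^4$. Then $Y$ is uniformly distributed on all tuples
  counted by $C_3(E)$. For $x\in E$, the probability of the tuple $(x,0,0,0)$ is
  $|f(x)|^8/(Z\sum_y|f(y)|^4)$, so $|f|$ is constant on $E$. Let $\nu(a,b)$ be
  the number of $x$ with $u(x,a,b)\ne0$. Each tuple $(x,a,b,c)$ counted by
  $C_3(E)$ now has probability $1/(C_2(E)\nu(a,b))$. Hence all nonzero values of
  $\nu$ are equal to $\nu(0,0)=|E|$. For $a\in E-E$, we have $\nu(a,0)\ne0$, and
  therefore $E+a=E$. Thus $E$ is a coset of a subgroup $H$.

  Finally, let $E$ be any coset of a subgroup $H$. Then $C_3(E)=|H|^4$. If $j$
  characters of $H$ occur in the expansion of the translate of $f$ that is
  supported on $H$, then $|\supp\widehat f|=jN/|H|$, and so $M=|H|/j$. Equality
  therefore holds exactly when $j=1$.
\end{proof}

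\end{document}
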